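\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newenvironment{para}[1]
 {\par\medskip\refstepcounter{equation}\noindent{\bf\theequation. #1}\ }
 {\par\medskip}

\def\g{\mathfrak g}
\def\nn{\mathfrak n}
\def\gl{\mathfrak{gl}}
\def\ev{\mathrm{ev}}
\def\odd{\mathrm{odd}}
\def\cg{\mathrm{cg}}
\def\co{\mathrm{co}}
\def\D{\mathrm D}
\def\tD{\tilde D}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\Mod{\textrm{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
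\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{A direct proof of ind-monadicity of localization\\
for Lie super-algebras $\gl(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Beilinson--Bernstein theorem (\cite{BB}) for a reductive group $G$ has a
form that treats all central characters at once. Global sections and
localization connect $U\g$-modules with monodromic $D$-modules on
$\tilde X=G/N$, where $N$ is a maximal unipotent subgroup. Ben-Zvi and Nadler
(\cite{BN}) showed that the derived category of $U\g$-modules consists of the
modules over the resulting Weyl monad $W$.

For super-groups, localization at a generic weight goes back to Penkov
(\cite{Pe2}, see also \cite{Da}). The version over all weights is the main
theorem of Pimenov's paper \cite{Pi}. It says that for $\gl(m,n)$ the right
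localization functor is ind-monadic: the coderived category of $U\g$-modules is
the ind-completion of the category of compactly generated $W$-modules. The
argument in \cite{Pi}, the only one we know, uses the classical localization
theorem and two Koszul dualities, one between $D$- and $\Omega$-modules and one
between $U\g$ and the cochain algebra of $\g$.

We give a proof (\ref{thm}) that uses none of these and no result of \cite{Pi}.
Consider iterated extensions of global sections of coherent monodromic
$D$-modules. This class is stable under tensoring with finite-dimensional
representations, and it contains a free $U\g$-module, which we obtain by
inducing differential operators from the even flag variety. The theorem follows
from these two facts by dimension shifting and attaching cells.

Two points about \cite{Pi} should be stated at the outset. First, its notion of
a compactly generated module involves homotopy groups of a simplicial complex of
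sheaves, which are not defined there. We specify them in \ref{par_pi}, and the
theorem is proved with that meaning. Second, the criterion applied in \cite{Pi}
requires resolutions inside the coderived category. These need not exist
(section \ref{ss_example}), so we construct resolutions in $W$-modules instead.

Several ingredients are borrowed. The idea of reducing to the even group is
Pimenov's. The filtration in lemma \ref{lem_E}(a) comes from \cite{BB}, and the
even computation in lemma \ref{lem_E}(b) from \cite[Ch.~2, \S6]{Mi}. Shifting
dimension by modules induced from $\g_\ev$ is standard relative homological
algebra (compare \cite{BKN}). For the Barr--Beck formalism without
conservativity see \cite[\S2]{Gu}, and for the recovery of an ind-coherent
category from its bounded below part see \cite[\S6]{BNP}.

\medskip\noindent{\bf Outline of the paper.}
The first section fixes notation and recalls standard facts about the two
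categories and the functors between them. In the second section we establish the
two properties above and deduce the theorem. We end with the example of
$\gl(1,1)$, where localization is not monadic.

\section{Monodromic $D$-modules}

\subsection{Notations and setting}

The ground field $k$ is algebraically closed of characteristic zero. As in
\cite{Pi}, super vector spaces are $\mathbb Z$-graded, with parity given by the
degree. Shifts of this grading are suppressed; thus a {\em free} module is a
finite sum of shifted copies of the algebra. We treat dg-categories as stable
$\infty$-categories, and $\Hom$ means morphisms in the homotopy category.

\begin{para}{Flag variety.}
Let $G=GL(V)$ for a finite-dimensional super vector space $V$, with Lie algebra
$\g$ and enveloping algebra $U$. Any ordered homogeneous basis of $V$ gives a
Borel subgroup $B=TN$. Give the weight $\varepsilon_i$ of $T$ {\em height} $-i$
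and extend additively, so that the weights of $\nn=\operatorname{Lie}N$ have
height $\ge1$. Put $X=G/B$ and $\tilde X=G/N$.

The subscript $\ev$ marks the corresponding objects for the even group $G_\ev$.
In particular the classical flag variety $X_\ev\subset X$ is cut out by the
nilpotent ideal $\cJ\subset\cO_X$ generated by odd functions. We write
$$
d=\dim X_\ev,\qquad c=\dim\g_\ev .
$$
The algebra $U$ is Noetherian and is free of finite rank over $U_\ev$, which has
global dimension $c$.
\end{para}

\begin{para}{Differential operators.}
Let $\cU=\cO_X\otimes U$ be the smash product for the action of $\g$ on $X$, and
let $\nn_X\subset\cO_X\otimes\g$ be the homogeneous subbundle with fiber $\nn$.
Sections of $\nn_X$ super-commute with functions and are normalized by $\g$.
Hence $\cI=\cU\nn_X$ is a two-sided ideal and $\cI^r=\cU\nn_X^r$. The quotient
$$
\tD=\cU/\cI=D^T_{\tilde X}
$$
is the sheaf of $T$-invariant differential operators on $\tilde X$, and its
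modules are the monodromic $D$-modules. Modules over $\cU$ and $\tD$ are assumed
quasi-coherent, and are called coherent if they are locally finitely generated.
\end{para}

\subsection{Coderived categories}

Put $\cD=\D^\co(U\Mod)$ and $\cC=\D^\co(\tD\Mod)$. Both abelian categories are
locally Noetherian, so $\cD$ and $\cC$ are the homotopy categories of complexes
of injectives (\cite{Pos}). They are compactly generated, and their compact
objects form the bounded derived categories of finitely generated, respectively
coherent, modules (\cite[Proposition 2.3]{Kr}).

A non-zero object of $\cD$ may be acyclic. Nevertheless
\begin{equation}\label{eq_hom}
\Hom_\cD(Y,Y')=\Hom_{\D(U\Mod)}(Y,Y')
\end{equation}
if $Y$ is a bounded complex of finitely generated projectives
(\cite[Lemma 2.1]{Kr}), and also if $Y'$ is compact, since then $Y'$ is a
bounded below complex of injectives.

The category $\cC$ is the ordinary derived category. Indeed, cover $X$ by the
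Weyl translates of the big cell. On each of them $\tD$ is a matrix algebra over
$D_{\mathbb A^d}\otimes U(\operatorname{Lie}T)$ (compare \cite{Pe1}). By the
\v Cech resolution, $\tD$-modules have uniformly bounded injective dimension, so
acyclic complexes of injectives are contractible.

\subsection{Global sections and localization}\label{ss_gamma}

Choose a character of $T$ whose line bundle $\cL$ on $X$ is ample on $X_\ev$.
Serre's theorems then hold on $X$, as one sees by filtering by powers of $\cJ$.
So every coherent $\cU$-module is a quotient of a finite sum of modules
$\cU\otimes_{\cO_X}\cL^n=U\otimes\cL^n$. The cohomology
$U\otimes H^i(X,\cL^n)$ of these is finitely generated over $U$. By descending
induction on $i$, the same holds for $H^i$ of any coherent $\cU$-module; it
vanishes for $i>d$. Also, the countable family $\tD\otimes_{\cO_X}\cL^n$
generates $\cC$.

Write $\Gamma$ for derived global sections. We have seen that
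$\Gamma\colon\cC\to\cD$, which preserves colimits, also preserves compact
objects. Therefore its right adjoint
$$
R=R^{D,T}_{\tilde X}\colon\cD\to\cC,
$$
the {\em right localization functor}, preserves colimits. By adjunction, for
$Y\in\cD$ the cohomology sheaves $\cH^i(RY)$ vanish for all $i<a$ if and only if
\begin{equation}\label{eq_below}
\Hom(\Gamma(Q)[j],Y)=0\quad\text{for all coherent $\tD$-modules $Q$ and all $j>-a$.}
\end{equation}

\section{Representations of Lie super-algebras}

\subsection{Cells}

A {\em cell of dimension $j$} is an object $\Gamma(Q)[j]\in\cD$, where $Q$ is a
coherent $\tD$-module. Let $\cE$ be the class of finite iterated extensions of
cells of dimension $0$. Its objects are compact and have cohomology in degrees
$0,\dots,d$. It contains $\Gamma(\cM)$ whenever $\cM$ is a coherent $\cU$-module
killed by a power of $\cI$, because the quotients $\cI^i\cM/\cI^{i+1}\cM$ are
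coherent $\tD$-modules.

\begin{lemma}\label{lem_E}
\begin{enumerate}[a)]
\item If $F$ is a finite-dimensional $G$-module and $E\in\cE$, then
$F\otimes E\in\cE$.
\item The class $\cE$ contains a non-zero free $U$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $E=\Gamma(Q)$. Then $F\otimes E=\Gamma(F\otimes Q)$, where
$\g$ acts diagonally on $F\otimes Q=(\cO_X\otimes F)\otimes_{\cO_X}Q$. The
filtration of $F$ by height gives a finite filtration of $\cO_X\otimes F$ by
homogeneous subbundles, with $\nn_X$ acting by zero on the quotients. Since
$\nn_X$ kills $Q$, a power of $\cI$ kills $F\otimes Q$.

(b) On $X_\ev$ the module $\tD_\ev$ has the Koszul resolution with terms
$\cU_\ev\otimes\Lambda^p\nn_{X_\ev}=U_\ev\otimes\Omega^p_{X_\ev}$. For a flag
variety $H^q(X_\ev,\Omega^p)=0$ unless $p=q$. Hence $\Gamma(\tD_\ev)$ sits in
degree $0$ and is filtered by the free modules $U_\ev\otimes H^p(X_\ev,\Omega^p)$.
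So it is free and non-zero.

The subalgebra $\cU'=\cO_X\otimes U_\ev$ of $\cU$ acts on $\tD_\ev$ through
$\cU'/\cJ\cU'=\cU_\ev$. Put
$$
\cM=\cU\otimes_{\cU'}\tD_\ev=U\otimes_{U_\ev}\tD_\ev .
$$
This is a $\cU$-module generated by $v=1\otimes1$, and
$\Gamma(\cM)=U\otimes_{U_\ev}\Gamma(\tD_\ev)$ is free and non-zero. Since
$\cI^r\cM=\cU\nn_X^r v$, it remains to show that for large $r$ the map
$$
\mu\colon\nn_X^{\otimes r}\to\cM,\qquad
\xi_1\otimes\dots\otimes\xi_r\mapsto\xi_1\cdots\xi_r v
$$
is zero. It is $\cO_X$-linear and $G_\ev$-equivariant. As $\cJ v=0$, it factors
through the homogeneous bundle on $X_\ev$ with fiber $\nn^{\otimes r}$, whose
weights have height $\ge r$.

Now filter $\cM$ by the number of factors from $\g_\odd$. This is a finite
filtration by equivariant $\cO_X$-submodules. Its quotients are the homogeneous
sheaves $\Lambda^i\g_\odd\otimes\tD_\ev$ on $X_\ev$, with fibers
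$\Lambda^i\g_\odd\otimes U_\ev/\nn_\ev U_\ev$. The weights of these fibers have
height bounded above, because those of $U_\ev/\nn_\ev U_\ev$ have height $\le0$.
An equivariant map of homogeneous sheaves is determined by a $T$-equivariant map
of fibers. So $\mu=0$ for large $r$.
\end{proof}

The next lemma replaces a cell by cells of higher dimension.

\begin{lemma}\label{lem_shift}
Let $Y\in\cD$ satisfy $H^i(Y)=0$ for $i>-r-c$. Then every morphism $E[j]\to Y$
with $E\in\cE$ factors through some $E'[j']$ with $E'\in\cE$ and $j'\ge r$.
\end{lemma}

\begin{proof}
It suffices to raise $j$ by one when $j<r$. Let $I$ be the kernel of the
augmentation $U\otimes_{U_\ev}k\to k$. It is a finite-dimensional $G$-module,
since the action of $\g_\ev$ on $U\otimes_{U_\ev}k\cong\Lambda\g_\odd$ integrates
to $G_\ev$. Tensoring with $E[j]$ gives a triangle
$$
U\otimes_{U_\ev}E[j]\longrightarrow E[j]\longrightarrow(I\otimes E)[j+1].
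$$
Over $U_\ev$ the object $E$ is represented by a bounded complex of finitely
generated projectives in degrees $\ge-c$. So the first term is represented by
such a complex over $U$ in degrees $\ge-j-c>-r-c$. By (\ref{eq_hom}) it has no
non-zero maps to $Y$. Our morphism therefore factors through the third term, and
$I\otimes E\in\cE$ by lemma \ref{lem_E}(a).
\end{proof}

\begin{lemma}\label{lem_detect}
Let $Y\in\cD$.
\begin{enumerate}[a)]
\item If $\cH^i(RY)=0$ for $i<a$, then $H^i(Y)=0$ for $i<a$.
\item If $Y$ is acyclic and $RY$ is bounded below, then $RY=0$.
\item If $Y$ is compact, then $RY$ is bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\cH^i(RY)=0$ for $i<a$. By (\ref{eq_below}), $\Hom(E[j],Y)=0$ for all
$E\in\cE$ and $j>-a$. Taking $E$ free gives (a). If moreover $Y$ is acyclic, then
by lemma \ref{lem_shift} any map from a cell to $Y$ factors through some
$E'[j']$ with $j'>-a$, and so vanishes. This gives (b). Finally, a cell of
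dimension $j$ has cohomology in degrees $\le d-j$, so (c) follows from
(\ref{eq_hom}) and (\ref{eq_below}).
\end{proof}

\subsection{Monadicity of localization}

Let $W=R\Gamma$ be the Weyl monad on $\cC$. The functor $R$ lifts to the
comparison functor $K\colon\cD\to W\Mod$, and $K\Gamma(Q)$ is the free
$W$-module $W(Q)$. Since $K$ preserves limits and colimits, it has a left
adjoint $J$, and $JW(Q)=\Gamma(Q)$. The unit $Z\to KJZ$ is an isomorphism for
free $W$-modules. These generate $W\Mod$ under colimits, so
\begin{equation}\label{eq_unit}
KJ\cong\mathrm{Id}.
\end{equation}

We will use the stable Dold--Kan correspondence
(\cite[Theorem 1.2.4.1 and the remarks after it]{Lu}). Passing to skeleta
identifies simplicial objects $S_\bullet$ with sequences
$0=F_{-1}\to F_0\to F_1\to\cdots$, in such a way that
\begin{equation}\label{eq_DK}
|S_\bullet|=\colim F_n,\qquad
S_n\cong\bigoplus_{[n]\twoheadrightarrow[p]}(F_p/F_{p-1})[-p].
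\end{equation}

\begin{definition}[{\cite[\S2.3]{Pi}}]
A simplicial $W$-module $S_\bullet$ is of {\em compact type} if
$S_n\cong W(Q_n)$ with $Q_n\in\cC$ compact, and only finitely many of its
homotopy groups are non-zero. The realizations of such objects form the full
subcategory $W\Mod^\cg$ of {\em compactly generated} modules. The functor $R$ is
{\em ind-monadic} if $K$, restricted to compact objects and then ind-completed,
gives an equivalence $\hat K\colon\cD\to\Ind(W\Mod^\cg)$.
\end{definition}

\begin{para}{Homotopy groups.}\label{par_pi}
In \cite{Pi} the homotopy groups serve as the layers of a Postnikov tower and
are computed as the cohomology of a complex. Accordingly we take the cohomology
sheaves of the total complex,
$$
\pi_i(S_\bullet)=\cH^{-i}(|S_\bullet|),\qquad i\ge0,
$$
and regard them as defined when the totalization {\em converges}: for each $a$,
the complex $Q_n[n]$ has cohomology in degrees $\le a$ for all large $n$. Thus
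compact type means that $S_\bullet$ converges and $|S_\bullet|$ is bounded below
as a complex of $\tD$-modules.

Convergence is automatic if the $Q_n$ are sheaves, or are uniformly bounded
above. It cannot be omitted. For $\gl(1)$ we have $W=\mathrm{Id}$, and the
sequence $F_n=U^{n+1}$ would make $U^{\oplus\infty}$ compactly generated,
contradicting the theorem. We make no claim about other conventions, such as
taking $\pi_i$ of the simplicial sheaves $\cH^*(S_\bullet)$. Condition (c) below
describes our category without reference to simplicial objects.
\end{para}

\begin{proposition}\label{prop}
For a $W$-module $Z$ the following are equivalent:
\begin{enumerate}[a)]
\item $Z\cong KM$ for a compact $M\in\cD$;
\item $Z$ is compactly generated;
\item $Z$ is bounded below, and $\bigoplus_iH^i(JZ)$ is finitely generated
over $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em (b) implies (c).} Let $Z=|S_\bullet|$ with $S_\bullet$ of compact type, and
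let $F_n$ be the skeleta of $JS_\bullet$. By (\ref{eq_DK}), $F_n/F_{n-1}$ is a
summand of $\Gamma(Q_n)[n]$, so $F_n$ is compact. By convergence, for each $a$
the cohomology of $JZ$ in degrees $\ge a$ agrees with that of some $F_n$.
Finally $RJZ\cong Z$ is bounded below, so $H^i(JZ)=0$ for $i\ll0$ by lemma
\ref{lem_detect}(a).

\medskip
{\em (c) implies (a).} In $\D(U\Mod)$ the object $JZ$ is isomorphic to a bounded
complex $M$ of finitely generated modules. By (\ref{eq_hom}) this isomorphism
comes from a morphism $JZ\to M$ in $\cD$, whose cone $A$ is acyclic. Both
$RJZ\cong Z$ and $RM$ are bounded below, the latter by lemma
\ref{lem_detect}(c). Hence so is $RA$, and $RA=0$ by lemma \ref{lem_detect}(b).
Thus $Z\cong KJZ\cong KM$.

\medskip
{\em (a) implies (b).} To {\em attach a cell} to $Y$ is to pass to the cone of a
map from this cell to $Y$. By the octahedral axiom, the cone of a map
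$E[j]\to Y$ with $E\in\cE$ is obtained by attaching finitely many cells of
dimension $j$. Call $Y$ {\em $s$-connective} if $H^i(Y)=0$ for $i>-s$. We claim:
\begin{quote}
Let $Y$ be compact and $s$-connective, and let $\phi$ be a map from a cell to
$Y$. By attaching finitely many cells of dimension $\ge s-c-d$ one can kill
$\phi$ and make $Y$ into an $(s+1)$-connective object.
\end{quote}
Indeed, by lemma \ref{lem_shift}, $\phi$ factors through a map $E[j]\to Y$ with
$E\in\cE$ and $j\ge s-c$. The cone of that map is $(s-c-d)$-connective. Then for
$t=s-c-d,\dots,s$ in turn, kill $H^{-t}$ by taking the cone of a map from
$E_t[t]$ that is surjective on $H^{-t}$. Here $E_t\in\cE$ is a free module,
supplied by lemma \ref{lem_E}(b). This proves the claim.

Starting from $M=Y_{s_0}$, which is $s_0$-connective for some $s_0$, apply the
claim repeatedly to get a sequence $Y_{s_0}\to Y_{s_0+1}\to\cdots$. We choose the
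maps $\phi$ as follows. For each $s$, the spaces $\Hom(\Gamma(P)[j],Y_s)$, with
$j\in\mathbb Z$ and $P$ among the generators from section \ref{ss_gamma}, are
spanned by countably many maps. This is because $\Gamma(P)$ has a resolution by
free modules of finite rank and $U$ has countable dimension. By a diagonal
enumeration, arrange that each of these maps is killed at some later step. As the
objects $\Gamma(P)$ are compact, we obtain $R(\colim Y_s)=0$.

List the cells in the order of attachment as $C_p=\Gamma(Q_p)[j_p]$, $p\ge0$,
allowing $Q_p=0$. By the claim, $j_p\to\infty$. Let $F_n$ be the fiber of the map
from $M$ to the result of attaching $C_0,\dots,C_n$. Then
$F_n/F_{n-1}\cong C_n$, and the cone of $\colim F_n\to M$ is $\colim Y_s$. So the
simplicial $W$-module $S_\bullet$ with skeleta $KF_n$ has realization $KM$, which
is bounded below by lemma \ref{lem_detect}(c). By (\ref{eq_DK}),
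$$
S_n\cong W\Bigl(\,\bigoplus_{[n]\twoheadrightarrow[p]}Q_p[j_p-p]\Bigr).
$$
Since $\min_{p\le n}(j_p-p+n)\to\infty$, the totalization converges. Hence
$S_\bullet$ is of compact type.
\end{proof}

\begin{theorem}\label{thm}
For $\g=\gl(V)$ and any choice of Borel subgroup, the functor
$R^{D,T}_{\tilde X}$ is ind-monadic:
$$
\hat K\colon\D^\co(U\g\Mod)\xrightarrow{\ \sim\ }
\Ind\bigl(W\Mod^\cg_{\D^\co(D^T_{\tilde X}\Mod)}\bigr).
$$
\end{theorem}

\begin{proof}
Let $M,M'\in\cD$ be compact, and let $A$ be the cone of the counit $JKM\to M$.
By (\ref{eq_unit}) we have $RA=0$, so $A$ is acyclic by lemma
\ref{lem_detect}(a). By (\ref{eq_hom}) it has no non-zero maps to shifts of
$M'$. Therefore
$$
\Hom(M,M')\xrightarrow{\ \sim\ }\Hom(JKM,M')=\Hom(KM,KM').
$$
So $K$ is fully faithful on compact objects, and by proposition \ref{prop} their
essential image is $W\Mod^\cg$. Now pass to ind-completions.
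\end{proof}

\subsection{Example: $\gl(1,1)$}\label{ss_example}

Here $X=\operatorname{Spec}k[\alpha]$ with $\alpha$ odd, and the negative root
vector $f$ acts as $\partial_\alpha$. In $\tD$ we have $f^2=0$ and
$f\alpha+\alpha f=1$. On any $\tD$-module, therefore, $\ker f=\operatorname{im}f$,
which means that the module is projective over $k[f]/f^2$. It follows that every
object of the thick subcategory generated by cells has finite projective
dimension over $k[f]/f^2$. The trivial module $k$ does not.

Suppose that $k$ were the realization in $\cD$ of a simplicial object with terms
$\Gamma(Q_n)$, with $Q_n$ compact. Being compact, $k$ would be a retract of a
finite skeleton, and so would lie in that thick subcategory. Hence no such
simplicial object exists, whatever is meant by its homotopy groups. This shows
that hypothesis (b) of the criterion in \cite[\S2.3]{Pi} fails for $\gl(1,1)$.

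The proof of proposition \ref{prop} produces a simplicial object of this form
whose realization is $JK(k)$. So the counit $JK(k)\to k$ is a quasi-isomorphism
but not an isomorphism in $\cD$, and $R$ is ind-monadic without being monadic.

\end{document}
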